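\documentclass[11pt, leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremAlpha}{Theorem}
\renewcommand{\thetheoremAlpha}{\Alph{theoremAlpha}}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{coro}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Res}{\mathrm{R}}
\newcommand{\WF}{\mathsf{W}}
\newcommand{\uni}{\mathrm{uni}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\oD}{\overline{D}}

\begin{document}

\title[Finiteness of $R$-equivalence]{Finiteness of $R$-equivalence for linear algebraic groups over global function fields}
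\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A classical problem asks whether a linear algebraic group over a finitely generated field has finitely many $R$-equivalence classes. Gille showed that it does over number fields. We prove the same over global function fields, for groups that need not be reductive or even smooth. This settles the problem for all global fields. The main step is a flasque resolution, by a reductive group, of the separable points of a unirational quasi-reductive group over any field of imperfection degree one. It also gives a formula for the group of $R$-equivalence classes of a unirational group over a local or global function field, and a local-global exact sequence.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a linear algebraic group over a field $K$. Following Manin \cite{Manin}, two points of $G(K)$ are $R$-equivalent if a chain of rational curves defined over $K$ joins them. The classes form a group $G(K)/R$. Colliot-Th\'el\`ene and Sansuc computed this group for tori and deduced that it is finite when $K$ is finitely generated \cite{CS77}. Whether such finiteness holds for every linear algebraic group is a long-standing problem, see \cite{Vos} and \cite[\S 6]{Thang}. Gille solved it over number fields \cite{Gille97}. His methods and those of Thang also apply to reductive groups over global function fields, at least when inseparable isogenies do not intervene (see \cite[\S 6.4]{Thang}). To our knowledge, the problem over these fields has remained open for groups that are not reductive. We solve it.

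\begin{theoremAlpha}[Thm.~\ref{thm finite}]
\label{intro finite}
Let $K$ be a global function field and $G$ an affine $K$-group scheme of finite type. Then $G(K)/R$ is finite.
\end{theoremAlpha}

With Gille's theorem, this covers all global fields. Over a perfect field the unipotent radical has no effect on $R$-equivalence. Over a function field it contributes in two ways.

\begin{example}
A wound unipotent group may contain no rational curve, so that $G(K)/R=G(K)$. Scavia used such groups to show that $G(K)/R$ can be noncommutative \cite{Scavia}. For these groups, Theorem \ref{intro finite} amounts to a question of Oesterl\'e \cite{Oesterle} on the finiteness of $G(K)$.
\end{example}

\begin{example}
\label{example nu}
Suppose that $K$ has characteristic $p$ and $[K:K^p]=p$. The group $U=\Res_{K^{1/p}/K}(\Gm)/\Gm$ is wound unipotent and rational. Its points over a separable closure $K_s$ fit in an exact sequence
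\[ 1 \to K_s^\times \xrightarrow{\;p\;} K_s^\times \to U(K_s) \to 1. \]
The surjection does not come from a morphism $\Gm\to U$, but it does respect $R$-equivalence. Twisting groups of this kind gives unirational unipotent groups with several $R$-equivalence classes (Example \ref{example nontrivial}).
\end{example}

Our main structural result extends the sequence of Example \ref{example nu} to all unirational groups, once their split unipotent radical is removed. For reductive groups it is Colliot-Th\'el\`ene's theory of flasque resolutions \cite{CT08}.

\begin{theoremAlpha}[Thm.~\ref{thm resolution} and Prop.~\ref{prop sequence}]
\label{intro resolution}
Let $K$ be a field of characteristic $p$ with $[K:K^p]=p$. Let $G$ be a unirational algebraic $K$-group without nontrivial split unipotent normal subgroup. There are a flasque $K$-torus $S$, a reductive $K$-group $H$ which is an extension of a quasi-trivial torus by a simply connected semisimple group, and a Galois-equivariant central extension
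\[ 1\to S(K_s)\to H(K_s)\to G(K_s)\to 1 \]
which induces an exact sequence
\[ H(K)/R\to G(K)/R\to H^1(K,S)\to H^1(K,H). \]
\end{theoremAlpha}

The hypothesis on $[K:K^p]$ is used throughout. In particular, we obtain nothing over finitely generated fields of larger transcendence degree, where the finiteness problem stays open.

\medskip

The proof of Theorem \ref{intro finite} has four steps, which are assembled in Section \ref{section main}.

\begin{itemize}
\item Section \ref{section commutative}. We attach a module of generalized cocharacters to a commutative unirational group, and recover the $K_s$-points of the group from it. The unipotent case is the classification of Overkamp and Suzuki \cite{OS}.
\item Section \ref{section reduction}. We prove Theorem \ref{intro resolution}. The structure theory of \cite{CGP} provides a simply connected group above the pseudo-semisimple part of $G$. We lift it through the wound radical by checking Steinberg's relations with Rosengarten's rigidity theorem \cite{RosRigidity}.
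\item Section \ref{section reductive}. We verify, in every characteristic, that $H(K)/R=1$ over local and global function fields. The arguments are those of Gille, Merkurjev and Chernousov.
\item Section \ref{section wound}. We treat groups without rational curves by means of N\'eron models.
\end{itemize}

For unirational groups the outcome is as precise as for tori.

\begin{theoremAlpha}[Thm.~\ref{thm formula} and Thm.~\ref{thm local global}]
Let $K$ be a local or global function field and $G$ a unirational algebraic $K$-group. Let $S$ be the torus that Theorem \ref{intro resolution} attaches to the quotient of $G$ by its split unipotent radical. Then $G(K)/R\cong H^1(K,S)$, a finite abelian group. If $K$ is global, there is an exact sequence
\[ G(K)/R\to \bigoplus_v G(K_v)/R\to \Big(\prod_v G(K_v)\Big)\Big/\,\overline{G(K)}\to 1. \]
\end{theoremAlpha}

Over a local function field, unirationality is also necessary for a smooth connected linear group to have finitely many classes (Corollary \ref{coro local}).

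\section{Notation and background}
\label{section notation}

\subsection{Conventions}
\begin{itemize}
\item Unless otherwise stated, $K$ is a field of characteristic $p>0$ with $[K:K^p]=p$. Local and global function fields have this property, and it passes to finite extensions and to the separable closure $K_s$. We put $\Gamma\coloneqq\mathrm{Gal}(K_s/K)$.
\item An algebraic group is a group scheme of finite type over a field. It is linear if it is affine. Reductive groups are connected.
\item $\Res_{L/K}$ denotes Weil restriction, $\mathcal{D}(G)$ the derived group of a smooth group $G$, and $X_*(T)$ the cocharacter lattice over $K_s$ of a torus $T$.
\item $G^{\mathrm{sm}}$ is the largest smooth subgroup of $G$. Every morphism from a smooth $K$-scheme to $G$ factors through it \cite[Lem.~C.4.1]{CGP}.
\end{itemize}

\subsection{$R$-equivalence}
\label{R-equivalence}
In this paragraph $K$ is any infinite field. Let $\mathcal{O}$ be the semilocal ring of $\mathbb{A}^1_K$ at $0$ and $1$. A \emph{path} in an algebraic group $G$ is an element of $G(\mathcal{O})$. The endpoints $g(1)$ of the paths with $g(0)=1$ form a normal subgroup $RG(K)$, and $G(K)/R=G(K)/RG(K)$. We use three elementary facts.
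\begin{itemize}
\item If $G$ is a rational variety, then $G(K)/R=1$.
\item For $L/K$ finite and $G'$ linear over $L$, we have $\Res_{L/K}(G')(K)/R=G'(L)/R$, because $\mathcal{O}\otimes_KL$ is the semilocal ring of $\mathbb{A}^1_L$ at $0$ and $1$.
\item If $N$ is a split unipotent normal subgroup of a linear group $G$, then $G\cong G/N\times\mathbb{A}^n$ as a scheme over $G/N$. Hence $G(K)/R=(G/N)(K)/R$.
\end{itemize}

\subsection{Unirational groups}
\label{unirational}
A unirational algebraic group is smooth, connected and linear. A smooth algebraic group $G$ has a largest unirational subgroup $G^\uni$, which is normal. Any morphism from a unirational variety to $G$ that sends a rational point to $1$ factors through $G^\uni$. The following results are due to Rosengarten.
\begin{enumerate}
\item[(U1)] Let $G_1$ be unirational, and let $G_2$ be solvable and contain no $\Ga$. Then every morphism of schemes $G_1\to G_2$ sending $1$ to $1$ is a homomorphism \cite[Thm.~1.4]{RosRigidity}.
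\item[(U2)] A group that is unirational over $K_s$ is unirational \cite[Thm.~1.6]{RosRigidity}.
\item[(U3)] Cartan subgroups of unirational groups are unirational \cite[Prop.~7.12]{RosRigidity}.
\item[(U4)] An extension of two unirational groups is unirational \cite[Thm.~2.4]{RosExtensions}.
\end{enumerate}
By (U2), the formation of $G^\uni$ commutes with extension of scalars to $K_s$. By (U4), we have $(G/G^\uni)^\uni=1$, as noted in \cite[\S 7]{LZ}.

\subsection{Radicals and pseudo-reductive groups}
\label{pseudo-reductive}
Let $G$ be a smooth connected linear group, with unipotent $K$-radical $R_u(G)$. It is \emph{pseudo-reductive} if $R_u(G)=1$, and \emph{quasi-reductive} if $R_u(G)$ is wound, that is, contains no $\Ga$. Both properties persist over $K_s$. The quotient of $G$ by its split unipotent radical is quasi-reductive, and tori act trivially on wound unipotent groups \cite[Cor.~B.3.5, Prop.~B.4.4]{CGP}.

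Suppose $G$ pseudo-reductive, with maximal torus $T$. By \cite[Prop.~1.2.4, Lem.~1.2.5, Prop.~1.2.6]{CGP}, the group $Z_G(T)$ is commutative and pseudo-reductive, $\mathcal{D}(G)$ is perfect, $G=\mathcal{D}(G)Z_G(T)$, and $T$ is generated by a maximal torus of $\mathcal{D}(G)$ and a central torus.

A perfect pseudo-reductive $K$-group is a central quotient of a finite product of groups $\Res_{K'/K}(G')$, where $K'/K$ is finite and $G'$ is simply connected semisimple, basic exotic, or basic non-reduced. This follows from \cite[Thm.~10.2.1, Rmk.~10.1.11, Prop.~10.1.4]{CGP}; we use the formulation of \cite[\S 5]{LZ}. All we need about the last two types is that $G'$ has a homomorphism to a Weil restriction of a simply connected semisimple group which is bijective on $K'_s$-points \cite[Prop.~7.3.3 and \S 9.9]{CGP}.

\subsection{Subgroups defined by cocharacters}
\label{dynamic}
Let $T$ be a maximal torus of a smooth connected linear $K_s$-group $G$, and $\mu\in X_*(T)$. Write $U_G(\mu)$ for the subgroup contracted to $1$ by $\mu$. It is unchanged if $\mu$ is replaced by a positive multiple. Multiplication
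\[ U_G(-\mu)\times Z_G(\mu)\times U_G(\mu)\to G \]
is an open immersion \cite[Prop.~2.1.8]{CGP}. For a subtorus $T'\subset T$, put $U_G(T',\mu)\coloneqq U_{Z_G(T')}(\mu)$. A quotient map of $G$ carries $U_G(T',\mu)$ onto the corresponding subgroup of the target \cite[Cor.~2.1.9]{CGP}. If its kernel is central, it does so isomorphically, since the kernel then lies in $Z_G(\mu)$.

\subsection{Flasque tori}
\label{flasque}
A torus $S$ is \emph{flasque} if $H^1(\Gamma',X_*(S))=0$ for all open subgroups $\Gamma'\subset\Gamma$. By \cite{CS77, CS87}, such a torus has the following properties. Every $S$-torsor over a dense open subset of $\mathbb{A}^1_K$ is constant. The group $H^1(K,S)$ vanishes if a cyclic extension splits $S$. It is finite if $K$ is finitely generated. By class field theory, it is also finite if $K$ is a local field.

\subsection{Weil restriction along Frobenius}
\label{frobenius}
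The Frobenius map $\phi\colon K\to K$ is a finite extension. For an affine $K$-scheme $X$ of finite type, let $\WF X$ be the Weil restriction of $X$ along $\phi$, so that $\WF X(A)=X(A\otimes_{K,\phi}K)$. For instance $\WF^n\Gm=\Res_{K^{1/p^n}/K}(\Gm)$. The functor $\WF$ preserves open immersions, smoothness, smooth connected groups, and short exact sequences of smooth groups \cite[App.~A.5]{CGP}.

The relative Frobenius $A\otimes_{K,\phi}K\to A$, $a\otimes c\mapsto a^pc$, defines a morphism $\varepsilon\colon\WF X\to X$. The relative Frobenius is an isomorphism when $A$ is a field extension of $K$ with the same $p$-basis, such as $K_s$. So $\WF$ commutes with such extensions, and we use $\varepsilon$ to identify $\WF^nX(K_s)$ with $X(K_s)$. The inverse limit of the $\WF^nX$ is Kato's \emph{relative perfection} of $X$ \cite{Kato}.

Let $X$ be smooth. We call a map $X(K_s)\to Y(K_s)$ \emph{$\lambda$-regular} if it is induced by a $K_s$-morphism $\WF^nX\to Y$ for some $n$. Such maps are stable under composition and products. For smooth connected linear $K$-groups $G_1$ and $G_2$, a \emph{$\lambda$-morphism} is a $\Gamma$-equivariant $\lambda$-regular homomorphism $G_1(K_s)\to G_2(K_s)$. By density of $K_s$-points, it comes from a $K$-homomorphism $\WF^nG_1\to G_2$. By translation, a homomorphism $G_1(K_s)\to G_2(K_s)$ is $\lambda$-regular as soon as it is given by a morphism on a dense open subset of some $(\WF^nG_1)_{K_s}$.

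We also use Ershov's theorem that an extension of separably closed fields with a common finite $p$-basis is an elementary extension (see \cite{Delon}).

\begin{lem}
\label{lem lambda}
Let $G_1$ and $G_2$ be smooth connected linear $K$-groups.
\begin{enumerate}
\item[(a)] A $\lambda$-morphism $G_1(K_s)\to G_2(K_s)$ sends $RG_1(K)$ into $RG_2(K)$.
\item[(b)] If a $K$-homomorphism $f\colon G_1\to G_2$ is bijective on $K_s$-points, then the inverse bijection is a $\lambda$-morphism.
\end{enumerate}
\end{lem}

\begin{proof}
By \S\ref{R-equivalence}, the identification of $G_1(K)$ with $\WF^nG_1(K)$ preserves $R$-equivalence. This gives (a).

For (b), we may assume $K=K_s$. The maps $\varepsilon\colon\WF^{n+1}G_2\to\WF^nG_2$ are dominant. Let $F$ be the union of the function fields of the $\WF^nG_2$. It is separable over $K$, and $F=KF^p$ by the definition of $\varepsilon$. A $p$-basis of $K$ is therefore one of $F$, and of $F_s$. By Ershov's theorem $f$ is bijective on $F_s$-points, hence on $F$-points by Galois descent. In particular the generic point of $G_2$ lifts to $G_1(F)$. This gives a rational map $g\colon\WF^nG_2\dashrightarrow G_1$ with $fg=\varepsilon^n$. It induces $f^{-1}$ on the $K$-points where it is defined, so $f^{-1}$ is $\lambda$-regular.
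\end{proof}

\section{The commutative case}
\label{section commutative}

For a smooth connected commutative linear $K$-group $C$, let $\Lambda(C)$ be the group of $\lambda$-regular homomorphisms $K_s^\times\to C(K_s)$. It is a discrete $\Gamma$-module, and evaluation gives an equivariant map
\[ e_C\colon \Lambda(C)\otimes_\ZZ K_s^\times\to C(K_s). \]
We show here that $e_C$ is bijective when $C$ is unirational and contains no $\Ga$.

\begin{lem}
\label{lem torus}
Let $T$ be a torus and $\zeta\colon K_s^\times\to T(K_s)$ a homomorphism of abstract groups. If $\zeta^m\in X_*(T)$ for some $m\geq1$, then $\zeta\in X_*(T)$. In particular $\Lambda(T)=X_*(T)$.
\end{lem}

\begin{proof}
We may assume that $T=\Gm$ and that $m$ is prime. Write $\zeta(x)^m=x^r$. If $m\neq p$, evaluate at a primitive $m$-th root of unity. If $m=p$, evaluate at an element outside $K_s^p$. In both cases $m$ divides $r$. Then $x\mapsto\zeta(x)x^{-r/m}$ is a homomorphism $K_s^\times\to\mu_m(K_s)$. It is trivial, since either the source is $m$-divisible or the target is trivial.

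If $\zeta$ comes from $\WF^n\Gm\to T$, restriction to the subgroup $\Gm\subset\WF^n\Gm$ shows that $\zeta^{p^n}$ is a cocharacter. This proves the last assertion.
\end{proof}

Let $\nu_n(1)$ be the cokernel of $p^n$ on the relative perfection of $\Gm$. Overkamp and Suzuki \cite{OS} classify commutative unirational wound unipotent groups up to relative perfection (see also \cite[\S 6.3]{OV}). Their relative perfections form a category equivalent to that of finite $p$-primary $\Gamma$-modules, a module $M$ killed by $p^n$ corresponding to $M\otimes\nu_n(1)$. Homomorphisms of relative perfections over $K_s$ are the same as $\lambda$-regular homomorphisms. In our notation the classification therefore reads as follows.

\begin{thm}[Overkamp--Suzuki]
\label{thm OS}
If $U$ is a commutative unirational wound unipotent $K$-group, then $\Lambda(U)$ is a finite $p$-group and $e_U$ is bijective. Every finite $p$-primary $\Gamma$-module is of the form $\Lambda(U)$.
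\end{thm}

\begin{prop}
\label{prop commutative}
Let $C$ be a commutative unirational $K$-group containing no $\Ga$, with maximal torus $T$. Then $X_*(T)$ has finite $p$-power index in $\Lambda(C)$, and $e_C$ is bijective.
\end{prop}

\begin{proof}
The unipotent group $U=C/T$ is unirational. It is wound, because extensions of $\Ga$ by a torus split \cite[XVII, Thm.~6.1.1]{SGA3}. Consequently $C_{K_s}$ contains no $\Ga$ either.

Consider a $K_s$-homomorphism $\WF^n\Gm\to U$. Its source is open in an affine space, so every torsor under the split torus $T_{K_s}$ over it is trivial. The homomorphism thus lifts to a morphism of schemes $\WF^n\Gm\to C$, which we may take to send $1$ to $1$. By (U1) the lift is a homomorphism. With Lemma \ref{lem torus}, we get an exact sequence
\[ 0\to X_*(T)\to\Lambda(C)\to\Lambda(U)\to0. \]
Tensor it with $K_s^\times$ and map the result to $1\to T(K_s)\to C(K_s)\to U(K_s)\to1$. The maps $e_T$ and $e_U$ are bijective, the latter by Theorem \ref{thm OS}. Hence so is $e_C$.
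\end{proof}

\section{From unirational groups to reductive groups}
\label{section reduction}

In this section $G$ is a unirational quasi-reductive $K$-group, and we construct its flasque resolution. We write $D\coloneqq\mathcal{D}(G)$, and $T_c$ for the largest central torus of $G$.

\begin{lem}
\label{lem cartan}
Let $T$ be a maximal torus of $G$ and $Z\coloneqq Z_G(T)$.
\begin{enumerate}
\item[(a)] $Z$ is commutative and unirational, and $Z_{K_s}$ contains no $\Ga$.
\item[(b)] $D$ is perfect, $G=DZ$, and $R_u(G)$ is central in $G$.
\item[(c)] $T$ is generated by $T_c$ and the maximal torus $T\cap D$ of $D$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\overline{G}=G/R_u(G)$. The wound group $R_u(G)$ lies in $Z$, and $Z/R_u(G)$ is a Cartan subgroup of $\overline{G}$, hence commutative and pseudo-reductive. So $Z$ is solvable and $Z_{K_s}$ contains no $\Ga$. By (U3), $Z$ is unirational. By (U1), inversion is then an endomorphism of $Z$. This proves (a).

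The last term $D'$ of the derived series of $G$ is perfect and maps onto $\mathcal{D}(\overline{G})$. By \S\ref{pseudo-reductive} we get $G=D'Z$. Thus $G/D'$ is commutative and $D'=D$. A perfect group is generated by tori \cite[Prop.~A.2.11]{CGP}, so $D$ centralizes $R_u(G)$. So does $Z$, by (a). This proves (b).

The subtorus of $T$ lying over the largest central torus of $\overline{G}$ acts trivially on the Lie algebras of $\overline{G}$ and $R_u(G)$. It is therefore central in $G$, and (c) follows from \S\ref{pseudo-reductive}.
\end{proof}

\begin{prop}
\label{prop rho}
There are a simply connected semisimple $K$-group $\tG$, maximal $K$-tori $\tT\subset\tG$ and $T\subset G$, and a $\lambda$-morphism $\rho\colon\tG(K_s)\to G(K_s)$ with the following properties, where $Z\coloneqq Z_G(T)$.
\begin{enumerate}
\item[(a)] The kernel of $\rho$ is central, and $\rho^{-1}(Z(K_s))=\tT(K_s)$.
\item[(b)] The image of each root subgroup of $\tG(K_s)$ is normalized by $Z(K_s)$.
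\item[(c)] The image of $\rho$ and $Z(K_s)$ generate $G(K_s)$.
\item[(d)] The map $X_*(\tT)\to\Lambda(Z)$ induced by $\rho$ is injective. Its image and $X_*(T_c)$ generate a subgroup of finite index.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the group $\tG$.}
The radical $R_u(D)$ lies in $R_u(G)$, so it is central. The group $\oD\coloneqq D/R_u(D)$ is perfect and pseudo-reductive. Write it as a central quotient of a product $\tD$ as in \S\ref{pseudo-reductive}.

We claim that there is a homomorphism $f\colon\tD\to\tG$ to a simply connected semisimple $K$-group that is bijective on $K_s$-points. By \S\ref{pseudo-reductive}, it is enough to treat $\Res_{K'/K}(G')$ with $G'$ simply connected semisimple. Let $K''$ be the separable closure of $K$ in $K'$. Since $K''$ has imperfection degree one, $K'=K''^{1/p^r}$ for some $r$. Transport $G'$ to a $K''$-group $G''$ along the isomorphism $K'\to K''$, $x\mapsto x^{p^r}$. Then $\Res_{K'/K''}(G')=\WF^rG''$, and $\Res_{K''/K}(\varepsilon^r)$ has the required property.

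By Lemma \ref{lem lambda}, there is a homomorphism $g\colon E\coloneqq\WF^n\tG\to\tD$ with $fg=\varepsilon^n$. Composing with $\tD\to\oD$, we get a $\lambda$-morphism $\bar\rho\colon\tG(K_s)\to\oD(K_s)$ with central kernel.

\emph{Step 2: root groups.}
Choose a maximal $K$-torus $\tT\subset\tG$. The maximal torus $T_E$ of $\WF^n\tT$ is maximal in $E$ \cite[Prop.~A.5.15]{CGP}. Its images in $\tD$, $\tG$ and $\oD$ are maximal tori, the second being $\tT$. Let $T_D$ be the unique maximal torus of $D$ over the third. By Lemma \ref{lem cartan}, $T\coloneqq T_DT_c$ is a maximal torus of $G$, and $Z=Z_G(T_D)$.

The maps between $E$, $\tD$, $\tG$, $\oD$ and $D$ induce isogenies on these tori. Over $K_s$ we use them to identify subtori and rational cocharacters. Fix a subtorus $T'$ and a rational cocharacter $\mu$. We have $U_E(T',\mu)=\WF^nU_{\tG}(T',\mu)$, as one sees on root groups. Thus the composite of the two injections
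\[ U_E(T',\mu)(K_s)\xrightarrow{\;g\;}U_{\tD}(T',\mu)(K_s)\xrightarrow{\;f\;}U_{\tG}(T',\mu)(K_s) \]
is bijective, and so is each of them. The maps $\tD\to\oD$ and $D\to\oD$ have central kernels. By \S\ref{dynamic} we obtain bijections
\begin{equation}
\label{eq bijections}
U_{\tG}(T',\mu)(K_s)\xrightarrow{\;\bar\rho\;}U_{\oD}(T',\mu)(K_s)\longleftarrow U_D(T',\mu)(K_s),
\end{equation}
and the second comes from an isomorphism of algebraic groups.

Let $x_a\colon K_s\to\tG(K_s)$ be a Chevalley system of root homomorphisms, and $T_a$ the largest subtorus of $\ker(a)$. Apply \eqref{eq bijections} to $(T_a,a^\vee)$. It shows that $\bar\rho\circ x_a$ lifts to a $\lambda$-regular isomorphism $y_a\colon K_s\to U_D(T_a,a^\vee)(K_s)$.

\emph{Step 3: lifting $\bar\rho$.}
Fix a simple factor of $\tG_{K_s}$ and let $\mathrm{St}$ be its Steinberg group, with generators still written $x_a(u)$. Put
\[ w_a(u)=x_a(u)x_{-a}(-u^{-1})x_a(u),\qquad h_a(u)=w_a(u)w_a(1)^{-1}. \]
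Since $K_s$ is infinite, $\mathrm{St}$ is the universal central extension of the group of $K_s$-points of the factor. The latter group is the quotient of $\mathrm{St}$ by the relations $h_a(uv)=h_a(u)h_a(v)$ \cite[Thm.~8 and Thm.~10]{Steinberg}. As $D(K_s)\to\oD(K_s)$ is a central extension, $\bar\rho$ lifts to a homomorphism $s\colon\mathrm{St}\to D(K_s)$.

The element $s(h_a(u))$ lies over $\bar\rho(\tT(K_s))$, which centralizes the maximal torus of $\oD$. So it belongs to $Z(K_s)$, and it normalizes the image of $y_a$. Choose $c\in K_s^\times$ with $c^2\neq1$. Since $s(x_a(u))$ and $y_a(u)$ differ by a central element,
\[ s\big(x_a((c^2-1)u)\big)=[s(h_a(c)),\,y_a(u)] \]
lies in the image of $y_a$. Hence $s\circ x_a=y_a$.

It follows that $u\mapsto s(h_a(u))$ is $\lambda$-regular. It is thus induced by a morphism of $K_s$-schemes $\WF^m\Gm\to Z$ sending $1$ to $1$. By (U1) and Lemma \ref{lem cartan}, this morphism is a homomorphism. So $s$ factors through the $K_s$-points of the simple factor.

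The lifts of two distinct factors commute modulo the center of $D(K_s)$. They are perfect, so they commute. We get a lift $\rho\colon\tG(K_s)\to D(K_s)$ of $\bar\rho$. It is unique because $\tG(K_s)$ is perfect, and is therefore $\Gamma$-equivariant. On the big cell it is a product of the maps $y_a$ and $s\circ h_a$, so it is $\lambda$-regular.

\emph{Step 4: the properties.}
The kernel of $\rho$ is central, and we have seen that $\rho(\tT(K_s))\subset Z(K_s)$. Suppose that $\rho(x)\in Z(K_s)$. As $Z$ is commutative, $[x,t]$ lies in the finite group $\ker\rho$ for all $t\in\tT(K_s)$. By connectedness $x$ centralizes $\tT$, which gives (a).

Property (b) holds because $Z$ normalizes $U_D(T_a,a^\vee)$.

Take $\mu\in X_*(T_D)$ general, so that $Z_G(\mu)=Z$. Since $G/D$ is commutative, $U_G(\pm\mu)=U_D(\pm\mu)$. The map $\rho$ sends $U_{\tG}(\pm\mu)(K_s)$ into $U_D(\pm\mu)(K_s)$, and onto it by \eqref{eq bijections}. The $K_s$-points of the open cell of \S\ref{dynamic} generate $G(K_s)$, whence (c).

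The injectivity in (d) follows from (a). Every cocharacter of $T_D$ has a positive multiple $\mu$ whose image in $\oD$ comes from a cocharacter $\mu_E$ of $T_E$. Put $\widetilde{\mu}=\varepsilon^n\mu_E\in X_*(\tT)$. Then $\rho\widetilde{\mu}$ and $\mu$ differ by a homomorphism to $R_u(D)(K_s)$, which is killed by a power of $p$. So a positive multiple of each element of $X_*(T)$ lies in the subgroup considered in (d). Proposition \ref{prop commutative} finishes the proof.
\end{proof}

We keep this notation, and let $T_\ad$ be the image of $\tT$ in the adjoint group of $\tG$.

\begin{lem}
\label{lem delta}
There is a unique $\Gamma$-equivariant homomorphism $\delta\colon Z(K_s)\to T_\ad(K_s)$ such that
\[ z\rho(x)z^{-1}=\rho\big(\mathrm{int}(\delta(z))(x)\big)\qquad\text{for } z\in Z(K_s),\ x\in\tG(K_s). \]
Composition with $\delta$ maps $\Lambda(Z)$ into $X_*(T_\ad)$.
\end{lem}

\begin{proof}
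Fix $z$ and a simple root $a$. By Proposition \ref{prop rho}(b), conjugation by $z$ preserves the images of $y_a$ and $y_{-a}$. The group they generate is a central quotient of $\mathrm{SL}_2(K_s)$. We get an automorphism $\theta$ of $\mathrm{SL}_2(K_s)/\{\pm1\}$ that preserves both unipotent triangular subgroups $U^\pm$. It fixes the diagonal subgroup pointwise, as $Z$ is commutative.

We claim that $\theta$ is conjugation by a diagonal element of $\mathrm{PGL}_2(K_s)$. After composing with such a conjugation, we may write $\theta(x_a(u))=x_a(\zeta(u))$ with $\zeta$ additive and $\zeta(1)=1$. For $u\neq0$, the element $w_a(u)$ is the only one in $x_a(u)U^-x_a(u)$ that conjugates $U^+$ into $U^-$. Therefore $\theta(w_a(u))=w_a(\zeta(u))$, and
\[ h_a(u)=\theta(h_a(u))=h_a(\zeta(u)) \quad\text{modulo }\pm1. \]
Thus $\zeta(u)=\pm u$ for all $u$. A group is not the union of two proper subgroups, so $\zeta$ is the identity. Now $\theta$ fixes $U^+$ and $w_a(1)$, and the claim follows.

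The simple roots are coordinates on $T_\ad$. By the claim, some $\delta(z)\in T_\ad(K_s)$ satisfies the formula of the lemma on the root groups for $\pm a$, for every simple $a$. These generate $\tG(K_s)$. The element $\delta(z)$ is unique since $\rho$ is injective on root groups. Uniqueness makes $\delta$ an equivariant homomorphism.

The restriction of $\delta\rho$ to $\tT(K_s)$ is the canonical map, and $\delta$ is trivial on $T_c(K_s)$. By Proposition \ref{prop rho}(d), if $\xi\in\Lambda(Z)$, then a positive power of $\delta\circ\xi$ is a cocharacter. So $\delta\circ\xi$ is one, by Lemma \ref{lem torus}.
\end{proof}

As in \cite{CT08}, a reductive group is called \emph{quasi-trivial} if it is an extension of a quasi-trivial torus by a simply connected semisimple group.

\begin{thm}
\label{thm resolution}
There are a quasi-trivial reductive $K$-group $H$, a flasque $K$-torus $S$, a $K$-homomorphism $S\to H$ with central image, and a $\lambda$-morphism $q\colon H(K_s)\to G(K_s)$ such that
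\[ 1\to S(K_s)\to H(K_s)\xrightarrow{\;q\;}G(K_s)\to1 \]
is exact.
\end{thm}

\begin{proof}
The $\Gamma$-module $\pi\coloneqq\Lambda(Z)/X_*(\tT)$ is finitely generated by Proposition \ref{prop commutative}. Choose a permutation lattice $\Pi$ and a map $\Pi\to\pi$ that is surjective on the invariants of every open subgroup of $\Gamma$. Its kernel $N$ is the cocharacter lattice of a flasque torus $S$. The fiber product $Y\coloneqq\Lambda(Z)\times_\pi\Pi$ sits in exact sequences
\[ 0\to X_*(\tT)\to Y\to\Pi\to0,\qquad 0\to N\to Y\to\Lambda(Z)\to0. \]
By the first, $Y$ is the cocharacter lattice of a torus $T_H\supset\tT$ with $T_H/\tT$ quasi-trivial. The second stays exact after tensoring with $K_s^\times$, since the torsion of $\Lambda(Z)$ is $p$-primary and $K_s^\times$ has no $p$-torsion. By Proposition \ref{prop commutative} it becomes
\begin{equation}
\label{eq tori}
1\to S(K_s)\to T_H(K_s)\xrightarrow{\;\psi\;}Z(K_s)\to1.
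\end{equation}
Here $\psi$ is a $\lambda$-morphism that agrees with $\rho$ on $\tT(K_s)$.

By Lemma \ref{lem delta}, $\delta\psi$ comes from a $K$-homomorphism $T_H\to T_\ad$ which extends $\tT\to T_\ad$ and kills $S$. Let $T_H$ act on $\tG$ through it, and put
\[ H\coloneqq(\tG\rtimes T_H)/\tT, \]
where $\tT$ is embedded centrally by $t\mapsto(t^{-1},t)$. This is an extension of $T_H/\tT$ by $\tG$, and $S$ maps to its center.

The formula $q(x,t)=\rho(x)\psi(t)$ defines an equivariant homomorphism $H(K_s)\to G(K_s)$, by Lemma \ref{lem delta}. It is $\lambda$-regular on the big cell, hence everywhere. It is surjective by Proposition \ref{prop rho}(c). If $q(x,t)=1$, then $x\in\tT(K_s)$ by Proposition \ref{prop rho}(a). So the kernel of $q$ lies in $T_H(K_s)$, and \eqref{eq tori} identifies it with $S(K_s)$.
\end{proof}

The homomorphism $S\to H$ can have an infinitesimal kernel, as in Example \ref{example nu}, and $H$ is in general not a torsor over $G$. The consequence for $R$-equivalence is nevertheless the same as in \cite{CT08}.

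\begin{prop}
\label{prop sequence}
A resolution as in Theorem \ref{thm resolution} induces an exact sequence
\[ H(K)/R\to G(K)/R\xrightarrow{\;\partial\;}H^1(K,S)\to H^1(K,H). \]
\end{prop}

\begin{proof}
Galois cohomology gives an exact sequence
\[ H(K)\to G(K)\xrightarrow{\;\partial\;}H^1(K,S)\to H^1(K,H), \]
in which $\partial$ is a homomorphism. The first map respects $R$-equivalence by Lemma \ref{lem lambda}. It remains to show that $\partial$ kills $RG(K)$.

Represent $q$ by a homomorphism $\WF^mH\to G$. Let $S'$ be the image of $\WF^mS$ in $\WF^mH$. It is smooth, connected, central, and killed by $q$, so $S'(K_s)=S(K_s)$. Put $G'=\WF^mH/S'$. The homomorphisms $G'\to G$ and $\WF^mS\to S'$ are bijective on $K_s$-points. By Lemma \ref{lem lambda}, the first identifies $RG'(K)$ with $RG(K)$. By the same lemma, for some $j$ there is a homomorphism $\WF^jS'\to S$ inducing the identity on $K_s$-points.

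Push the $\WF^jS'$-torsor $\WF^{j+m}H\to\WF^jG'$ along this homomorphism. We get an $S$-torsor over $\WF^jG'$ whose fiber at a point $x$ of $\WF^jG'(K)=G(K)$ has class $\partial(x)$. By \S\ref{flasque}, this class takes the same value at both ends of any path in $\WF^jG'$. As $\WF^jG'$ and $G$ have the same $R$-equivalence classes, we are done.
\end{proof}

\section{The reductive case}
\label{section reductive}

We now check that $H(K)/R=1$ over local and global function fields. The ideas of this section are known, but the usual references make assumptions on the ground field, so we give proofs. The first lemma is a form of the norm principle of Gille \cite{Gille97} and Merkurjev \cite{Merkurjev}.

\begin{lem}
\label{lem norm}
Let $F$ be any infinite field, and let
\[ 1\to\tG\to H\to P\to1 \]
be an extension of $P=\Res_{A/F}(\Gm)$, with $A$ \'etale, by a simply connected semisimple $F$-group. Let $M$ be a factor field of $A$, and $L/M$ a finite separable extension such that $\tG_L$ is quasi-split. Then $N_{L/M}(L^\times)\subset P(F)$ lies in the image of $RH(F)$.
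\end{lem}

\begin{proof}
Every element of $L^\times$ is a quotient $b/b'$ of two generators of $L/F$ different from $0$ and $1$. The formula
\[ c(t)=N_{L/M}\left(\frac{1+t(b-1)}{1+t(b'-1)}\right) \]
defines a morphism $c\colon V\to P$, where $V\subset\mathbb{P}^1_F$ is open and contains $0$, $1$ and $\infty$. The points outside $V$ have residue field $L$. Also $c(0)=1$ and $c(1)=N_{L/M}(b/b')$.

Let $F_x$ be the completion of $F(t)$ at a point $x\notin V$. By Hensel's lemma, $H$ has a Borel subgroup over $F_x$. A maximal torus of this Borel subgroup is an extension of $P$ by a quasi-trivial torus. So $H(F_x)\to P(F_x)$ is surjective, and the $\tG$-torsor $c^*H$ over $V$ is trivial over $F_x$. By patching, it extends to a torsor over $\mathbb{P}^1_F$, which is trivial at $0$.

A torsor over $\mathbb{P}^1_F$ under a reductive $F$-group that is trivial at a rational point is induced from $\mathcal{O}(1)$ by a cocharacter \cite{Anschutz}. In particular it is trivial over $\mathbb{A}^1_F$. Hence $c$ lifts to a path $h$ in $H$, and $h(1)h(0)^{-1}\in RH(F)$ lies over $c(1)$.
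\end{proof}

Let $K$ be a local or global function field and $\tG$ a simply connected semisimple $K$-group. By Bruhat--Tits \cite{BT} and Harder \cite{Harder}, we have $H^1(K,\tG)=1$, and the anisotropic simple factors of $\tG$ are of type $A$. If $\tG$ is absolutely simple and isotropic, then $\tG(K)$ is generated by the $K$-points of the unipotent radicals of parabolic subgroups. This is the solution of the Kneser--Tits problem over these fields, see \cite{Gille09} and \cite[Thm.~1.1]{Cesnavicius}.

\begin{lem}
\label{lem simply connected}
For $K$ and $\tG$ as above, $\tG(K)/R=1$.
\end{lem}

\begin{proof}
By \S\ref{R-equivalence} we may assume $\tG$ absolutely simple. If it is isotropic, the lemma follows from the generation statement just recalled. For $\mathrm{SL}_2(B)$, with $B$ a division algebra, that statement says that $\mathrm{SL}_1(B)(K)$ is generated by commutators of $B^\times$. As $\mathrm{GL}_1(B)$ is rational, this settles the case $\tG=\mathrm{SL}_1(B)$.

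There remains $\tG=\mathrm{SU}(B,\tau)$, where $B$ is central simple over a separable quadratic field extension $K'/K$ with conjugation $z\mapsto\bar z$. We follow Chernousov and Merkurjev \cite{CM}. Regard $\mathrm{GL}_1(B)$ as a $K$-group. Put $\nu(x)=\Nrd(x)/\overline{\Nrd(x)}$ and $J=\ker\nu$.

The group $J$ is a Levi subgroup of the special unitary group of the hyperbolic plane over $(B,\tau)$. By the isotropic case, two points of $J(K)$ are joined by a path in that larger group. The path lies in the big cell because its endpoints do, so it projects to a path in $J$. Thus $J(K)/R=1$.

Next, the group of pairs $(u,z)\in\mathrm{U}(B,\tau)\times\Res_{K'/K}(\Gm)$ with $\Nrd(u)=z/\bar z$ is an extension of $\Res_{K'/K}(\Gm)$ by $\tG$. Let $F$ be the function field of $\mathrm{GL}_1(B)$. The generic element generates a maximal \'etale $K'F$-subalgebra of $B\otimes_KF$, whose factors split $\tG$. Its reduced norm is a norm from this subalgebra. Lemma \ref{lem norm} therefore gives a rational map $\sigma\colon\mathrm{GL}_1(B)\dashrightarrow\mathrm{U}(B,\tau)$ with $\Nrd\circ\sigma=\nu$. Fix $x_0\in B^\times$ at which $\sigma$ is defined.

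Let $g\in\tG(K)$. The group $\mathrm{U}(B,\tau)$ is rational, so it contains a path $u(t)$ from $1$ to $g$. Choose $\alpha\in K'$ such that $x(t)=\alpha+\bar\alpha u(t)$ is invertible at $0$ and $1$. Then $u=x\,\tau(x)^{-1}$, so $\nu(x)=\Nrd(u)$. In particular $x(0)$ and $x(1)$ lie in $J(K)$. Multiplying $x$ by a path in $J$, we arrange that $x(0)=x(1)=1$ without changing $\nu(x)$. Now
\[ u(t)\,\sigma(x_0)\,\sigma(x(t)x_0)^{-1} \]
is a path in $\tG$ from $1$ to $g$.
\end{proof}

\begin{prop}
\label{prop reductive}
Let $K$ be a local or global function field and $H$ a quasi-trivial reductive $K$-group. Then $H^1(K,H)=1$ and $H(K)/R=1$.
\end{prop}

\begin{proof}
Write $H$ as in Lemma \ref{lem norm}. The first assertion follows from $H^1(K,\tG)=H^1(K,P)=1$. For the second, let $M/K$ be finite separable. By Lemmas \ref{lem norm} and \ref{lem simply connected}, it suffices to show that $M^\times$ is generated by norms from finite separable extensions $L/M$ over which $\tG$ is quasi-split.

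Let $G^*$ be the quasi-split inner form of $\tG$, with center $\mu$, and let $T^*$ be a maximal torus of a Borel subgroup of $G^*$. Then $T^*=\Res_{A'/K}(\Gm)$ for an \'etale algebra $A'$, and $T^*/\mu$ is quasi-trivial. Since $H^1(L,G^*)=1$ and $H^1(L,T^*/\mu)=1$, both maps of flat cohomology
\[ H^1(L,G^*/\mu)\to H^2(L,\mu)\to H^2(L,T^*)=\mathrm{Br}(A'\otimes_KL) \]
have trivial kernel. So there is a class $\beta\in\mathrm{Br}(A')$ such that $\tG_L$ is quasi-split whenever $\beta$ dies over $A'\otimes_KL$.

Let $d$ be the order of $\beta$ and put $m=d\cdot[A':K]!$. If $K$ is local, take a central division $M$-algebra $B$ of index $m$. If $K$ is global, let $\Sigma$ be the finite set of places of $K$ above which $\beta$ is ramified, and take $B$ of local index $m$ at all places above $\Sigma$. The relevant local degrees over $M$ of a maximal subfield $L\subset B$ are multiples of $m$. Hence $L$ kills all local invariants of $\beta$, and so kills $\beta$.

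Finally, $\Nrd\colon B^\times\to M^\times$ is surjective \cite[Ch.~X and XI]{Weil}. By Zariski density, each element of $B^\times$ is a product of two elements that generate separable maximal subfields.
\end{proof}

\section{Groups without rational curves}
\label{section wound}

Over a global function field, the next statement is the affirmative answer to Oesterl\'e's question. We claim no novelty for it. The commutative case is a short consequence of \cite{OS}, and we understand that Rosengarten has also answered the question.

\begin{prop}
\label{prop wound}
Let $K$ be the function field of a smooth projective connected curve $X$ over a perfect field $k$ of characteristic $p$. Let $W$ be a smooth connected linear $K$-group with $W^\uni=1$. Then $W(K)$ is finite.
\end{prop}

\begin{proof}
Assume first that $W$ is commutative. Overkamp and Suzuki \cite{OS} proved Conjecture II of \cite[\S 10.3]{BLR} for excellent Dedekind schemes with perfect residue fields at closed points. It says that a smooth commutative group with no nontrivial unirational subgroup has a N\'eron model of finite type. Let $\mathcal{N}$ be the N\'eron model of $W$ over $X$.

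The scheme $\mathcal{N}$ is affine over $X$ by \cite[Prop.~2.3.1]{Anantharaman}, so it is closed in a vector bundle. Its sections are therefore parametrized by a linear algebraic $k$-group $\mathcal{M}$, with $\mathcal{M}(k)=W(K)$. As $k$ is perfect, $\mathcal{M}^0_{\mathrm{red}}$ is unirational. The evaluation homomorphism $(\mathcal{M}^0_{\mathrm{red}})_K\to W$ is then trivial. It is also injective on $k$-points, so $\mathcal{M}(k)$ is finite.

In general we use induction on $\dim W$. The group $W$ contains no nontrivial torus, so it is unipotent. If $W\neq1$, its scheme-theoretic center $C$ has positive dimension. The group $C(K)$ is finite by the commutative case applied to $(C^{\mathrm{sm}})^0$. It is thus enough to show that $V\coloneqq(W/C)^\uni$ is trivial.

The group $W/C$ acts faithfully on $W$ by conjugation. For $w\in W(K_s)$, the morphism $V_{K_s}\to W_{K_s}$, $v\mapsto(v\cdot w)w^{-1}$, factors through $(W_{K_s})^\uni$, which is trivial by \S\ref{unirational}. So $V$ fixes a dense set of points of $W_{K_s}$, and $V=1$.
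\end{proof}

\section{Main results}
\label{section main}

We put the pieces together. For a unirational $K$-group $G$, a \emph{flasque torus of $G$} will mean a torus $S$ given by Theorem \ref{thm resolution} for the quotient of $G$ by its split unipotent radical.

\begin{thm}
\label{thm formula}
Let $K$ be a local or global function field, $G$ a unirational $K$-group, and $S$ a flasque torus of $G$. Then $G(K)/R\cong H^1(K,S)$. In particular $G(K)/R$ is finite and abelian.
\end{thm}

\begin{proof}
By \S\ref{R-equivalence} we may assume $G$ quasi-reductive. The outer terms of the sequence in Proposition \ref{prop sequence} are trivial by Proposition \ref{prop reductive}. The group $H^1(K,S)$ is finite by \S\ref{flasque}.
\end{proof}

Let $G$ be any smooth connected linear $K$-group. A path in $G$ starting at $1$ stays in $G^\uni$. We thus have an exact sequence
\begin{equation}
\label{eq devissage}
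1\to G^\uni(K)/R\to G(K)/R\to(G/G^\uni)(K).
\end{equation}

\begin{thm}
\label{thm finite}
Let $K$ be a global function field and $G$ a linear algebraic $K$-group. Then $G(K)/R$ is finite.
\end{thm}

\begin{proof}
The groups $G$ and $G^{\mathrm{sm}}$ have the same $K$-points and the same paths. Passing to the identity component replaces $G(K)/R$ by a subgroup of finite index. We may therefore assume $G$ smooth and connected. In \eqref{eq devissage}, the group on the left is finite by Theorem \ref{thm formula}. The group on the right is finite by Proposition \ref{prop wound}, since $(G/G^\uni)^\uni=1$.
\end{proof}

\begin{coro}
For every algebraic group $G$ over a global function field $K$, the group $G(K)/R$ is finitely generated.
\end{coro}

\begin{proof}
We may assume $G$ smooth and connected. It is then an extension of an abelian variety $A$ by a linear group $L$, not necessarily smooth \cite[\S 9.2, Thm.~1]{BLR}. Paths in $A$ are constant, so the sequence $1\to L(K)/R\to G(K)/R\to A(K)$ is exact. Apply Theorem \ref{thm finite} and the Lang--N\'eron theorem.
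\end{proof}

\begin{coro}
\label{coro local}
Let $G$ be a smooth connected linear $K$-group.
\begin{enumerate}
\item[(a)] If $K$ is a local function field, then $G(K)/R$ is finite if and only if $G$ is unirational.
\item[(b)] If $K$ is the function field of a curve over an algebraically closed field of characteristic $p$, then $G(K)/R\cong(G/G^\uni)(K)$, a finite group.
\end{enumerate}
\end{coro}

\begin{proof}
One implication in (a) is Theorem \ref{thm formula}. If $G\neq G^\uni$, then $G\to G/G^\uni$ is a smooth map to a group of positive dimension. Its image on $K$-points is open, hence infinite, and \eqref{eq devissage} gives the converse.

For (b), apply Proposition \ref{prop sequence} to the quotient of $G^\uni$ by its split unipotent radical. Tsen's theorem gives $H^1(K,S)=0$. The group $H$ is quasi-split \cite[\S 8.6]{BorelSpringer}, and its big cell is rational because the torus in it is an extension of quasi-trivial tori. Hence $G^\uni(K)/R=1$. Moreover $H^1(K,G^\uni)=1$ by the theorem of Lourdeaux and Zidani \cite[Thm.~A]{LZ}, so the last map in \eqref{eq devissage} is onto. Its target is finite by Proposition \ref{prop wound}.
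\end{proof}

\begin{thm}
\label{thm local global}
Let $K$ be a global function field, $G$ a unirational $K$-group, and $S$ a flasque torus of $G$. Then $G(K_v)/R=1$ for almost all places $v$, the closure $\overline{G(K)}$ of $G(K)$ in $\prod_vG(K_v)$ is normal of finite index, and the sequence
\[ G(K)/R\to\bigoplus_vG(K_v)/R\to\Big(\prod_vG(K_v)\Big)\Big/\,\overline{G(K)}\to1 \]
is exact. The first map is identified with $H^1(K,S)\to\bigoplus_vH^1(K_v,S)$.
\end{thm}

\begin{proof}
We may assume $G$ quasi-reductive. The fields $K$ and $K_v$ have a common $p$-basis. So $q$ extends to $(K_v)_s$-points, and by Ershov's theorem the resolution of Theorem \ref{thm resolution} stays exact there. Propositions \ref{prop sequence} and \ref{prop reductive} give
\[ RG(K_v)=q(H(K_v)),\qquad G(K_v)/R\cong H^1(K_v,S), \]
compatibly with restriction from $K$. The last group vanishes when $v$ is unramified in a splitting field of $S$.

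The identification $\WF^mH(K_v)=H(K_v)$ is a homeomorphism, so $q$ is continuous on $H(K_v)$. Its image is $\sigma$-compact and of finite index, hence open by Baire's theorem. Thus $\prod_vRG(K_v)$ is an open normal subgroup of $\prod_vG(K_v)$ with finite abelian quotient.

The group $\tG$ has weak approximation \cite{Prasad}, and so does the quasi-trivial torus $H/\tG$. Since $H\to H/\tG$ is smooth and $H^1(K,\tG)=1$, the group $H$ has weak approximation too. It follows that $\overline{G(K)}=G(K)\prod_vRG(K_v)$, which proves the theorem.
\end{proof}

The torus $S$ can contribute even when $G$ contains no nontrivial torus.

\begin{example}
\label{example nontrivial}
Let $K=\mathbb{F}_p(\!(t)\!)$ and choose a Galois extension with group $\Delta\cong(\ZZ/p)^2$. Let $I$ be the augmentation ideal of $(\ZZ/p^2)[\Delta]$, a module familiar from counterexamples to weak approximation for semisimple groups. By Theorem \ref{thm OS}, there is a commutative unirational wound unipotent group $U$ such that $\Lambda(U)$ is the Pontryagin dual of $I$. We show that $U(K)/R\cong\ZZ/p$.

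In the proof of Theorem \ref{thm resolution} we have $\tG=1$, and we may take $\Pi$ to be a $\Delta$-module. Dualizing gives $0\to\Pi^*\to N^*\to I\to0$. By Tate--Nakayama duality, $H^1(K,S)$ is dual to
\[ H^1(\Delta,N^*)=\ker\big(H^1(\Delta,I)\to H^2(\Delta,\Pi^*)\big). \]
Classes in $H^2(\Delta,\Pi^*)$ are detected on cyclic subgroups, and $H^1(\Delta',N^*)=0$ for $\Delta'$ cyclic. So this kernel consists of the classes in $H^1(\Delta,I)$ that vanish on all cyclic subgroups. For every subgroup $\Delta'$ we have $H^1(\Delta',I)=\ZZ/|\Delta'|$, and restriction is the natural projection. The kernel thus has order $p$, and Theorem \ref{thm formula} gives $U(K)/R\cong\ZZ/p$.
\end{example}

\end{document}
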